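\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Hyperplane transversals by counting roots of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frick, Murray, Simon, and Stemmler showed that $m$ finite families of polytopes in $\R^{\lceil 3m/2\rceil}$, none with four pairwise disjoint members, can be pierced by two hyperplanes whenever $m$ is within one of a power of two. We give a short proof of this theorem, of its topological Radon-type form, and of the companion results for more hyperplanes. An explicit test map is joined by a straight line to a map whose zeros are polynomials with prescribed roots. For two hyperplanes, every case then follows from the parity of one binomial coefficient. The only topological tools are ordinary transversality and the Brouwer degree.
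\end{abstract}

\maketitle

\section{Introduction}

The results in this note descend from the Ham Sandwich theorem:

\begin{theorem}\label{thm:ham}
For any $c$ finite sets in $\R^c$, some affine hyperplane has at most half of each set strictly on either side.
\end{theorem}

This has been extended from points to convex sets, and from one hyperplane to several. Frick, Murray, Simon, and Stemmler~\cite{FMSS24} combined the two extensions. Our purpose is to give a simpler proof of their theorems.

\subsection{Transversals and equipartitions}
The first extension is due to Dolnikov~\cite{Do92}.

\begin{theorem}\label{thm:dolnikov}
Given $c$ finite families of polytopes in $\R^c$, none with two disjoint members, some affine hyperplane meets all of the polytopes.
\end{theorem}

For the second, let $\Delta(m,k)$ be the least $c$ such that for any $m$ finite sets in $\R^c$ there are $k$ affine hyperplanes with at most a $2^{-k}$ fraction of each set in every open orthant.

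\begin{theorem}\label{thm:mass}
One has $\Delta(m,k)\le c$ in each of the following cases:
\begin{enumerate}
\item[(A)] $k\ge1$, $m=2^p+q$ with $p\ge 0$ and $0\le q<2^p$, and $c=U(m,k):=2^{k+p-1}+q$;
\item[(B)] $k=2$, $m=2^s+t$ with $s\ge1$ and $t\in\{-1,0,1\}$, and $c=\lceil 3m/2\rceil$;
\item[(C)] $k=3$, $m=1$, and $c=3$.
\end{enumerate}
\end{theorem}

Case (A) is due to Mani-Levitska, Vre\'cica, and \v Zivaljevi\'c~\cite{MVZ06}. Hadwiger~\cite{Ha66} proved (C) and the instance $m=2$ of (B). For (B) in general, and for its history, see Blagojevi\'c, Frick, Haase, and Ziegler~\cite{BFHZ16,BFHZ18}. Cases (B) and (C) attain the lower bound $\lceil(2^k-1)m/k\rceil$ of Avis~\cite{Av84} and Ramos~\cite{Ra96}. Recent examples of Sober\'on~\cite{So26} for $k=4$ and of Frick~\cite{Fr26} for $k=2$ show that this bound is not always attained, so (B) does not extend to all~$m$.

\subsection{Statement of main results}
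Let $\F$ be a finite family of non-empty sets. The Kneser hypergraph $\KG^r(\F)$ has the $r$-tuples of pairwise disjoint members of $\F$ as its edges. Thus $\chi(\KG^r(\F))\le m$ says that $\F$ splits into $m$ subfamilies, possibly empty, none of which has $r$ pairwise disjoint members. We prove the following, which is \cite[Theorems 1.5, 1.6, and 1.7]{FMSS24}.

\begin{theorem}\label{thm:transversal}
Let $(m,k,c)$ be as in \textup{(A)}, \textup{(B)}, or \textup{(C)}, and let $\F$ be a finite family of polytopes in $\R^c$ with $\chi(\KG^{2^k}(\F))\le m$. Then there are $k$ affine hyperplanes whose union meets every member of~$\F$.
\end{theorem}

We also prove the Radon-type form \cite[Theorems 1.9 and 4.1, and Section 7]{FMSS24}. Let $\Delta_n$ be the simplex with vertex set $[n+1]$. A \emph{Radon pair} for $f\colon\Delta_n\to\R^d$ is a pair $(\sigma^+,\sigma^-)$ of disjoint faces whose images intersect.

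\begin{theorem}\label{thm:radon}
Let $(m,k,c)$ be as in \textup{(A)}, \textup{(B)}, or \textup{(C)}, let $n\ge d+c+1$, and let $\F$ be a family of non-empty subsets of $[n+1]$ with $\chi(\KG^{2^k}(\F))\le m$. Then every continuous $f\colon\Delta_n\to\R^d$ has Radon pairs $(\sigma_1^+,\sigma_1^-),\dots,(\sigma_k^+,\sigma_k^-)$ such that no member of $\F$ lies in any of the $2^k$ faces $\sigma_1^\pm\cap\dots\cap\sigma_k^\pm$.
\end{theorem}

\subsection{Proof scheme: A straight line to a polynomial model}
The \emph{orthants} of a tuple $x=(x_1,\dots,x_k)\in(S^n)^k$ are the pairwise disjoint, possibly empty, sets
\[
O_\eps(x)=\{v\in\R^{n+1} : \eps_i\langle x_i,v\rangle>0\text{ for all }i\},\qquad \eps\in\{\pm1\}^k.
\]
Both theorems are special cases of one statement.

\begin{theorem}\label{thm:orthant}
Let $(m,k,c)$ be as in \textup{(A)}, \textup{(B)}, or \textup{(C)}, let $n\ge c$, and let $R\colon S^n\to\R^{n-c}$ be continuous and odd. Let $\F$ be a finite family of non-empty compact subsets of $\R^{n+1}$ with $\chi(\KG^{2^k}(\F))\le m$. Then $R$ has zeros $x_1,\dots,x_k$ such that no orthant of $(x_1,\dots,x_k)$ contains a member of~$\F$.
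\end{theorem}

Section~\ref{sec:test} turns this into a system of equations. Section~\ref{sec:count} compares such a system with a model whose solutions can be listed. Sections~\ref{sec:general}, \ref{sec:two}, and~\ref{sec:three} treat (A), (B), and (C). The proof of (B) does not use Section~\ref{sec:general}.

The main difficulty is (B), where the dihedral symmetry group does not act freely. In~\cite{FMSS24} this case goes through Gale duality and equivariant obstruction theory, and then splits in two. For $t=0$ it passes to a join of spheres and imports the cell structure and obstruction computation of~\cite{BFHZ16}. For $t=1$ it imports a degree computation from~\cite{BFHZ18} and a generalized equivariant Hopf theorem. We use none of these. One coordinate of our test map is a sum of squares on the diagonal, and this disposes of the non-free points. The model then settles $t=-1$ and $t=0$, and a check of two signs shows that the same count settles $t=1$.

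Several of the ideas are old. Counting orbits of zeros along a homotopy goes back to B\'ar\'any~\cite{Ba80}; see also~\cite{Mu12} and the last step of \cite[Section~6]{FMSS24}. Ramos~\cite{Ra96} used Fourier coefficients of orthant weights as test functions, and a coordinate of fixed sign to shield the non-free points. Vre\'cica and \v Zivaljevi\'c~\cite{VZ15} combined shielding with linear homotopies and an orbit count for measures, and theirs is the closest method to ours. Our model is related to the one of Guth~\cite{Gu15}, and its zeros are counted like the hyperplanes through prescribed points in \cite{MVZ06,BFHZ16,HK20}. For $t=1$, seeking a non-zero degree on a product of equators is the strategy of \cite{BFHZ18,FMSS24}. What we add is a test map and a model that fit together directly for transversals and Radon pairs, and the deduction of $t=1$ from the count for $t=0$.

\section{Transversals and Radon pairs via orthants}\label{sec:test}

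\subsection{Reduction to Theorem~\ref{thm:orthant}}
We begin by deriving the two main results.

\begin{proof}[Proof of Theorem~\ref{thm:transversal}]
Apply Theorem~\ref{thm:orthant} with $n=c$ to the sets $P\times\{1\}$, $P\in\F$. A convex set that misses every $x_i^\perp$ lies in an orthant, so each $P\times\{1\}$ meets some $x_i^\perp$. The intersection of $x_i^\perp$ with $\R^c\times\{1\}$ is an affine hyperplane there or is empty. In the latter case replace it by any hyperplane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radon}]
Identify the vertices of $\Delta_n$ with the standard basis of $\R^{n+1}$, so that $\F$ consists of finite sets of basis vectors. The formula $\hat f(\lambda z)=\lambda\,(f(z),1)$, for $\lambda\ge0$ and $z\in\Delta_n$, defines a continuous map on the non-negative vectors of $\R^{n+1}$. Write $x\in S^n$ as $x^+-x^-$, where $x^\pm$ are non-negative with disjoint supports, and define the odd map
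\[
R(x)=\hat f(x^+)-\hat f(x^-)\in\R^{d+1}\subseteq\R^{n-c}.
\]
If $R(x)=0$, then $x^+$ and $x^-$ have the same coordinate sum $\lambda>0$, and $f(x^+/\lambda)=f(x^-/\lambda)$. So their supports form a Radon pair. The zeros given by Theorem~\ref{thm:orthant} thus yield $k$ Radon pairs, and the vertices of each face $\sigma_1^\pm\cap\dots\cap\sigma_k^\pm$ lie in a single orthant.
\end{proof}

\subsection{Test Map}
Let $\F$ be as in Theorem~\ref{thm:orthant}, and split it into $\F_1,\dots,\F_m$, none with $2^k$ pairwise disjoint members. For $A\in\F$ and $x\in S^n$, let $\varphi_A(x)$ be the point nearest to $0$ in the interval
\[
\Bigl[\,\min_{v\in A}\langle x,v\rangle,\ \max_{v\in A}\langle x,v\rangle\Bigr]
\]
(compare~\cite{MS24} for such functions in transversal theory). The function $\varphi_A$ is continuous and odd, and $\varphi_A(x)>0$ exactly when $\langle x,\cdot\rangle$ is positive on~$A$. For $j\in[m]$ and $S\subseteq[k]$, put
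\[
T_{j,S}(x_1,\dots,x_k)=\sum_{A\in\F_j}\ \prod_{i\in S}\varphi_A(x_i)\prod_{i\notin S}|\varphi_A(x_i)|.
\]
This function has \emph{type $S$}: it is odd in $x_i$ for $i\in S$ and even in $x_i$ for $i\notin S$.

\begin{lemma}\label{lem:test}
If $T_{j,S}(x)=0$ for all $j$ and all $S\ne\emptyset$, then no orthant of $x$ contains a member of~$\F$.
\end{lemma}

\begin{proof}
For every $j$ and every $\eps\in\{\pm1\}^k$,
\[
\sum_{A\in\F_j}\prod_{i=1}^k\bigl(|\varphi_A(x_i)|+\eps_i\varphi_A(x_i)\bigr)
=\sum_{S\subseteq[k]}T_{j,S}(x)\prod_{i\in S}\eps_i=T_{j,\emptyset}(x).
\]
The left side is positive exactly when $O_\eps(x)$ contains a member of $\F_j$, and the right side does not depend on~$\eps$. So if one orthant contained a member of $\F_j$, all would, and $\F_j$ would have $2^k$ pairwise disjoint members.
\end{proof}

\section{Counting zeros via a polynomial model}\label{sec:count}

Let $M=S^{e_1}\times\dots\times S^{e_k}$ and $N=e_1+\dots+e_k$. Let a finite group $\Gamma$ act orthogonally on $\R^N$ and on the ambient space $\prod_i\R^{e_i+1}$, preserving~$M$. A point of $M$ is \emph{free} if its stabilizer is trivial. Call a map $M\to\R^N$ \emph{good} if it is smooth and equivariant, has $0$ as a regular value, and its zero set consists of an odd number of orbits of free points.

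\subsection{Parity}
We use the ordinary transversality theorem \cite[Ch.~2, \S\S1 and~3]{GP74}. Let $X$ be a compact smooth manifold with boundary and $\mathcal U$ an open subset of a Euclidean space. Suppose that $0$ is a regular value of a smooth map $H\colon X\times\mathcal U\to\R^N$ and of its restriction to $\partial X\times\mathcal U$. Then for almost every $E\in\mathcal U$, it is a regular value of $H(\cdot,E)$ and of its restriction to $\partial X$. For such $E$, the zero set $Z$ of $H(\cdot,E)$ is a compact manifold of dimension $\dim X-N$ with $\partial Z=Z\cap\partial X$.

\begin{lemma}\label{lem:parity}
Let $G\colon M\to\R^N$ be good and let $F\colon M\to\R^N$ be continuous and equivariant. Suppose that $(1-\tau)G+\tau F$ vanishes only at free points, for all $\tau\in[0,1]$. Then $F$ is a uniform limit of good maps. In particular, $F$ has a zero.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$. In the vector space of equivariant polynomial maps $\prod_i\R^{e_i+1}\to\R^N$ of degree at most $D$, let $\mathcal U$ be the open set of those $E$ with $\max_M\|E-F\|<\delta$. By Weierstrass approximation and averaging over $\Gamma$, we can choose $D\ge|\Gamma|$ so that $\mathcal U\ne\emptyset$. Define
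\[
H\colon M\times[0,1]\times\mathcal U\to\R^N,\qquad H(x,\tau,E)=(1-\tau)G(x)+\tau E(x).
\]
The non-free points form a compact set, so for $\delta$ small enough $H$ vanishes only where $x$ is free.

At a free point $x$, the linear map $E\mapsto E(x)$ is onto $\R^N$. Indeed, take a polynomial $\psi$ of degree less than $|\Gamma|$ that is $1$ at $x$ and $0$ on the rest of its orbit. For any $w\in\R^N$, the map $z\mapsto\sum_{g\in\Gamma}\psi(g^{-1}z)\,gw$ is equivariant and sends $x$ to~$w$.

So at a zero of $H$, the derivative in $E$ is onto if $\tau>0$, and the derivative in $x$ is onto if $\tau=0$. By transversality there is an $E\in\mathcal U$ such that $0$ is a regular value of $E|_M$ and the zeros of $H(\cdot,\cdot,E)$ form a compact $1$-manifold $Z$, bounded by the zeros of $G$ and of $E|_M$. Since $\Gamma$ acts freely on $Z$, the quotient $Z/\Gamma$ is a compact $1$-manifold, and so has an even number of boundary points. Hence $E|_M$ is good. Letting $\delta\to0$ proves the first claim, and the second follows by compactness of~$M$.
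\end{proof}

\subsection{The Model}
Regard $x_i\in S^{e_i}$ as the coefficient vector of a non-zero polynomial in one variable, of degree at most~$e_i$. For $S\subseteq[k]$ write $u_S=\sum_{i\in S}u_i$, where $u_1,\dots,u_k$ are indeterminates.

\begin{lemma}\label{lem:model}
Let $S_1,\dots,S_N\subseteq[k]$ be non-empty. Let $\xi_1,\dots,\xi_N\in\R$ be such that, for each $i$, the numbers $\xi_l$ with $i\in S_l$ are distinct. Define $G\colon M\to\R^N$ by
\[
G_l(x)=\prod_{i\in S_l}x_i(\xi_l).
\]
Then $0$ is a regular value of $G$, and the number of zeros is $2^k$ times the coefficient of $u_1^{e_1}\cdots u_k^{e_k}$ in $u_{S_1}\cdots u_{S_N}\in\Z[u_1,\dots,u_k]$.
\end{lemma}

\begin{proof}
At a zero $x$, the sets $Z_i=\{l : i\in S_l,\ x_i(\xi_l)=0\}$ cover $[N]$. Since $x_i$ has at most $e_i$ roots and $\sum e_i=N$, they partition $[N]$ and $|Z_i|=e_i$. Conversely, take a partition of $[N]$ with $|Z_i|=e_i$ and $i\in S_l$ for all $l\in Z_i$. It prescribes $e_i$ roots of $x_i$, so it determines each $x_i$ up to sign and arises from exactly $2^k$ zeros. The stated coefficient counts these partitions.

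If $l\in Z_i$, then $x_i(\xi_l)$ is the only vanishing factor of $G_l(x)$. A tangent vector $(\dot x_1,\dots,\dot x_k)$ in the kernel of $DG(x)$ therefore has $\dot x_i(\xi_l)=0$ for all $l\in Z_i$. Then $\dot x_i$ is a scalar multiple of~$x_i$. It is also orthogonal to $x_i$, so it is zero.
\end{proof}

\section{The general bound}\label{sec:general}

Case (A) needs one fact about the Dickson polynomial $P_k=\prod_{\emptyset\ne S\subseteq[k]}u_S$. It underlies the bound of~\cite{MVZ06}, and the induction below is due to Blagojevi\'c, Calles Loperena, Crabb, and Dimitrijevi\'c Blagojevi\'c~\cite{BCCD22}.

\begin{lemma}\label{lem:dickson}
Some monomial with all exponents at most $U(m,k)$ has an odd coefficient in $P_k^m$.
\end{lemma}

\begin{proof}
We work modulo $2$ and induct on $k$. For $k=1$ we have $P_1^m=u_1^m$ and $U(m,1)=m$. Let $k\ge2$, and put $L_j(u)=\prod_{S\subseteq[j]}(u+u_S)$. Every exponent of $u$ in $L_j$ is a power of two. Indeed, $L_0=u$, and if $L_{j-1}$ has this property then it is additive, so $L_j(u)=L_{j-1}(u)^2+L_{j-1}(u_j)L_{j-1}(u)$. Now $P_k=P_{k-1}L$, where
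\[
L=L_{k-1}(u_k)=u_k^{2^{k-1}}+\dots+P_{k-1}u_k.
\]

Write $m=2^p+q=2^{p_1}+\dots+2^{p_\nu}$ with $p_1<\dots<p_\nu=p$. In $L^m=\prod_jL^{2^{p_j}}$, the $j$th factor contributes to the exponent of $u_k$ a power of two that is at least~$2^{p_j}$. The number
\[
c=U(m,k)=2^{p_1}+\dots+2^{p_{\nu-1}}+2^{p+k-1}
\]
has $\nu$ binary ones, so this is its only expression as a sum of $\nu$ powers of two. Taking the summands in increasing order, the $j$th must come from the $j$th factor. So $u_k^c$ arises only from the lowest terms of the first $\nu-1$ factors and the highest term of the last. Its coefficient in $P_k^m=P_{k-1}^mL^m$ is thus $P_{k-1}^{m+q}$. As $U$ increases in its first argument, $U(m+q,k-1)\le U(2^{p+1}+q,k-1)=c$, and the induction hypothesis finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orthant} in case \textup{(A)}]
Let $F\colon(S^n)^k\to\R^N$ list the coordinates of $R(x_1),\dots,R(x_k)$ and all $T_{j,S}$ with $S\ne\emptyset$. Their types $S_1,\dots,S_N$ satisfy
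\[
u_{S_1}\cdots u_{S_N}=(u_1\cdots u_k)^{n-c}P_k^m.
\]
By Lemma~\ref{lem:dickson}, some $u_1^{e_1}\cdots u_k^{e_k}$ with all $e_i\le n$ has an odd coefficient here. Restrict $F$ to $M=\prod_iS^{e_i}$. The group $\{\pm1\}^k$ acts freely on $M$, and we let $\eps$ act on the $l$th coordinate of $\R^N$ by $\prod_{i\in S_l}\eps_i$. Then $F$ is equivariant, and the map of Lemma~\ref{lem:model} with $\xi_l=l$ is good. So $F$ has a zero by Lemma~\ref{lem:parity}, and Lemma~\ref{lem:test} applies.
\end{proof}

\section{Proof of the case of two hyperplanes}\label{sec:two}

The dihedral group $D_4$ of order $8$ acts on $(S^n)^2$, generated by $(x,y)\mapsto(-x,y)$ and $(x,y)\mapsto(y,x)$. The non-free points are those with $y=\pm x$. Let the two generators act on $W_{b,r}=\R^b\oplus\R^b\oplus\R^r$ by
\[
(v_1,v_2,w)\mapsto(-v_1,v_2,-w)\qquad\text{and}\qquad(v_1,v_2,w)\mapsto(v_2,v_1,w).
\]
For $F\colon(S^n)^2\to W_{b,r}$, let $F^\circ$ be the first coordinate of its $\R^r$ component. Call $F$ \emph{shielded} if it is continuous and equivariant and $F^\circ(x,x)\ge0$ for all~$x$.

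\begin{theorem}\label{thm:dihedral}
Let $a\ge 1$ be a power of two and let $b\ge0$.
\begin{enumerate}
\item[(i)] Every shielded map $(S^{a+b})^2\to W_{b,2a}$ has a zero.
\item[(ii)] If $a\ge2$, every shielded map $(S^{a+b+1})^2\to W_{b,2a+1}$ has a zero.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:orthant} in case \textup{(B)}]
Put $a=2^{s-1}$ and $b=n-c+m$, and let $T_S=(T_{j,S})_{j\in[m]}$. The map
\[
F(x,y)=\Bigl(\bigl(R(x),T_{\{1\}}(x,y)\bigr),\ \bigl(R(y),T_{\{2\}}(x,y)\bigr),\ T_{\{1,2\}}(x,y)\Bigr)\in W_{b,m}
\]
is equivariant, and it is shielded because $F^\circ(x,x)=\sum_{A\in\F_1}\varphi_A(x)^2$. By Lemma~\ref{lem:test} it suffices to find a zero of~$F$.

If $t=0$, then $(m,c)=(2a,3a)$, so $n=a+b$ and (i) applies. If $t=-1$, then $(m,c)=(2a-1,3a-1)$, so $n=a+b$ and (i) applies once a zero coordinate is appended to~$F$. If $t=1$ and $s\ge2$, then $(m,c)=(2a+1,3a+2)$, so $n=a+b+1$ and (ii) applies. The remaining value $m=2^1+1=2^2-1$ is covered by $t=-1$.
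\end{proof}

For the rest of this section let $M=(S^{a+b})^2$ and $N=2a+2b$, and identify $W_{b,2a}$ with~$\R^N$.

\subsection{The Count}
Part (i) of Theorem~\ref{thm:dihedral} follows by compactness from a more precise statement.

\begin{proposition}\label{prop:count}
Every shielded map $F\colon M\to W_{b,2a}$ is a uniform limit of good maps.
\end{proposition}

\begin{proof}
Regarding $x$ and $y$ as polynomials of degree at most $a+b$, define the equivariant map
\[
G(x,y)=\Bigl(\bigl(x(l)\bigr)_{l=1}^{b},\ \bigl(y(l)\bigr)_{l=1}^{b},\ \bigl(x(l)\,y(l)\bigr)_{l=b+1}^{b+2a}\Bigr).
\]
By Lemma~\ref{lem:model}, it has $0$ as a regular value and has $4\binom{2a}{a}$ zeros: both polynomials vanish at $1,\dots,b$, and they share out the other $2a$ roots equally. No zero has $y=\pm x$, so there are $\frac12\binom{2a}{a}=\binom{2a-1}{a}$ orbits of zeros. This number is odd, since modulo $2$ we have $(1+u)^{2a}=1+u^{2a}$ and hence $(1+u)^{2a-1}=1+u+\dots+u^{2a-1}$. Thus $G$ is good.

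Adding an arbitrarily small positive multiple of $\langle x,y\rangle$ to $F^\circ$ preserves equivariance, so we may assume that $F^\circ(x,x)>0$ for all~$x$. Also $G^\circ(x,x)=x(b+1)^2\ge0$ and $G(x,x)\neq0$. So for $\tau\in[0,1]$, the map $(1-\tau)G+\tau F$ has no zero $(x,x)$, and by equivariance no zero $(x,-x)$. Lemma~\ref{lem:parity} applies.
\end{proof}

\subsection{The Signs}
Part (ii) uses the same orbits, now counted with orientations.

\begin{proof}[Proof of Theorem~\ref{thm:dihedral}\textup{(ii)}]
Suppose that a shielded map $F\colon(S^{a+b+1})^2\to W_{b,2a+1}=\R^N\oplus\R$ has no zero. The inclusion of $M$ as the product of the equators is null-homotopic, so $F|_M$ is null-homotopic in $\R^{N+1}\setminus\{0\}$. Approximate $F|_M$ by a smooth equivariant map $(E,h)$ with $E\colon M\to\R^N$ good. This is possible by Proposition~\ref{prop:count} for the first $N$ coordinates, and by Weierstrass approximation and averaging for the last. If the approximation is close enough, then $(E,h)$ has no zero and is homotopic to $F|_M$ in $\R^{N+1}\setminus\{0\}$. Hence
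\[
\Phi=(E,h)/\|(E,h)\|\colon M\to S^N
\]
has degree zero.

The preimages of the pole $(0,1)$ are the zeros of $E$ with $h>0$, and at these points $D\Phi=DE/h$. So the pole is a regular value, and after fixing orientations of $M$ and $\R^N$ we get
\begin{equation}\label{eq:degree}
\sum_{E(z)=0,\ h(z)>0}\operatorname{sign}\det DE(z)=0.
\end{equation}

The function $h$ is symmetric, odd in each variable, and non-zero at the zeros of~$E$. Each orbit of zeros therefore contributes exactly four points to~\eqref{eq:degree}, of the form
\[
(x,y),\quad(-x,-y),\quad(y,x),\quad(-y,-x).
\]
Negating both variables preserves the orientations of $M$ and of~$\R^N$. The swap multiplies them by $(-1)^{a+b}$ and $(-1)^b$, and these agree because $a$ is even. By equivariance and the chain rule, the four points have the same sign. So the left side of~\eqref{eq:degree} is a sum of an odd number of terms $\pm4$, and it cannot vanish.
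\end{proof}

\begin{remark}
For $a=1$ the condition $F^\circ(x,x)\ge0$ cannot be dropped. Writing points of $S^{b+1}$ as $x=(x',x'')\in\R^b\oplus\mathbb C$, the map $(x,y)\mapsto(x',y',x''y'')\in W_{b,2}$ is equivariant and has no zero (compare the use of complex multiplication in~\cite{Fr26}). So the assertion in \cite[Section~6]{FMSS24} that every equivariant map vanishes needs an extra hypothesis when $m=2$. The proof above shows that the geometric conclusions are unaffected.
\end{remark}

\section{Three hyperplanes via reduction}\label{sec:three}

The last case follows from Hadwiger's device of bisecting first~\cite{Ha66}, as adapted to set families in \cite[Section~7]{FMSS24}.

\begin{proof}[Proof of Theorem~\ref{thm:orthant} in case \textup{(C)}]
Let $\G$ be the family of all unions of four pairwise disjoint members of~$\F$. As $\F$ has no eight pairwise disjoint members, no two members of $\G$ are disjoint. Case (A) with $(m,k,c)=(3,1,3)$ gives a zero $x_1$ of $R$ such that neither open half-space $\pm\langle x_1,\cdot\rangle>0$ contains a member of~$\G$. Let $\F^+$ and $\F^-$ consist of the members of $\F$ lying in these two half-spaces. Neither family has four pairwise disjoint members. Case (B) with $(m,k,c)=(2,2,3)$ now gives zeros $x_2,x_3$ of $R$ such that no orthant of $(x_2,x_3)$ contains a member of $\F^+\cup\F^-$. A member of $\F$ inside an orthant of $(x_1,x_2,x_3)$ would belong to $\F^+\cup\F^-$ and lie in an orthant of $(x_2,x_3)$, so there is none.
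\end{proof}

\end{document}
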